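\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[tmargin=1.15in,bmargin=1.15in,rmargin=1.0in,lmargin=1.0in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Sph}{\mathbb S}
\newcommand{\mX}{\mathbb X}
\newcommand{\mU}{\mathbb U}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the hub screening theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hub of a thresholded correlation graph is a variable with at least
$\delta$ neighbors. The main theorem of Hero and Rajaratnam (2011)
approximates the mean number of hubs, and the probability that there is one,
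for $p$ weakly dependent variables observed a fixed number $n$ of times. Its
second assertion is false as printed. The Poisson rate is wrong for
$\delta\ge2$, as Wei, Rajaratnam and Hero have shown. We show in addition
that, for every $\delta$, dependency neighborhoods of size $k$ can cause an
error of order $k/p$, larger than the stated $(k/p)^{\delta+1}$. With these
two necessary changes we prove the theorem in its original generality and
with all its other error terms. The proof consists of one integral over a
spherical cap and one telescoping product, and it uses no Poisson
approximation theorem. The same two steps give the compound Poisson limit of
the hub count. For Gaussian data we carry this limit over to partial
correlation graphs when the covariance is row-sparse.
\end{abstract}

\begin{center}\bf Keywords\end{center}

Correlation networks, hub screening, random geometric graphs, familywise
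error rate, compound Poisson limits

\section{Introduction}

This paper is concerned with the number of highly connected vertices that
appear by chance when a large sample correlation or partial correlation
matrix is thresholded. With thousands of variables and few samples, as in
gene expression studies, one needs the distribution of this number before an
observed hub can be called significant.

Hero and Rajaratnam \cite{HR}, building on their work on vertices of positive
degree \cite{HR1}, posed the question for an arbitrary family of $p$ dependent
random points on a sphere. Their main theorem \cite[Prop.~1]{HR} has two
parts. The first approximates the mean number of hubs by an explicit quantity
$\Lambda$, and is obtained from an inclusion--exclusion expansion. The second
approximates the probability of at least one hub, and is argued by the
Chen--Stein method \cite{AGG}.

The second part cannot be proved as printed. Wei, Rajaratnam and Hero
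\cite{WRH} showed that hubs arrive in clusters, so that the limit is compound
Poisson and the rate in \cite{HR} is too large for $\delta\ge2$. They proved
the corrected limit by Stein's method for vector-elliptical data with a sparse
dispersion matrix. The clustering constant and the limit law below are theirs.
For independent and identically distributed points in Euclidean space, the
corresponding limit follows from the Poisson theorems for induced subgraph
counts in Penrose's book \cite[Ch.~3]{Pen}; see Otsuka \cite{Ots}. Hayashi,
Nomoto and Suzuki \cite{HNS} refine the case $\delta=2$ on manifolds. These
works rely on the Chen--Stein method and do not treat the general dependent
model of \cite{HR}.

We return to that model and prove the corrected theorem from first principles.
The argument is simpler than the earlier ones in four respects: 1) a
telescoping identity takes the place of Stein's method; 2) a pointwise
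inequality takes the place of the inclusion--exclusion expansion;
3) configurations are never sorted by isomorphism type or by the size of their
overlap, because an overlap is charged to a single extra edge; 4) one pair of
lemmas gives the mean, the error probability and the limit law, for all
$\delta\ge1$ at once.

The ingredients are familiar. Counting small unordered sets of nearby points
is standard in geometric probability \cite{SB,Pen}, and we borrow the word
``active'' for such sets from \cite{HNS}. Replacing dependent factors by their
means one at a time is Lindeberg's device. For related treatments of rare
events see Suen \cite{Suen}, Boutsikas and Koutras \cite{BK}, and Boutsikas
and Vaggelatou \cite{BV}.

Section \ref{sec:frame} sets up the screening problem. Section
\ref{sec:overview} explains the two corrections and the plan of the proof. The
results are stated in Sec.~\ref{sec:main}, and Sec.~\ref{sec:examples} gives
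the examples that force the corrections. Proofs are in the Appendix.

\section{Hub screening framework}\label{sec:frame}

Fix integers $n>2$ and $\delta\ge1$, and let $p>\delta$ and $\rho\in[0,1)$.
Write $\Sph$ for the unit sphere in $\mathbb R^{n-1}$ and $\sigma$ for its
uniform probability measure. Densities on products of spheres are taken with
respect to powers of $\sigma$.

\subsection{The hub screening problem}

Let $Z_1,\dots,Z_p$ be random points of $\Sph$, called \emph{scores}. The
graph $\cG_\rho$ on $\{1,\dots,p\}$ joins $i\ne j$ when $|Z_i^TZ_j|\ge\rho$.
If $d_i$ is the degree of vertex $i$, the number of hubs is
\[
N_{\delta,\rho}=|\{i:d_i\ge\delta\}|.
\]
A uniform point of $\Sph$ is joined to any given point with probability
\begin{equation}\label{eq:P0}
P_0=a_n\int_\rho^1(1-u^2)^{(n-4)/2}\,du,\qquad
a_n=\frac{2\Gamma((n-1)/2)}{\sqrt\pi\,\Gamma((n-2)/2)}.
\end{equation}

\subsection{Z-score representation}\label{sec:scores}

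We recall from \cite{HR} how scores arise. Let $\mX=[X_1,\dots,X_p]$ be an
$n\times p$ data matrix, and let the columns of the $n\times(n-1)$ matrix
$\bH$ be an orthonormal basis of $\mathbf 1^\perp$. Put
$U_i=\bH^TX_i/\|\bH^TX_i\|$ and $\mU=[U_1,\dots,U_p]$. The sample correlation
matrix is $\bR=\mU^T\mU$. If $\mU$ has rank $n-1$, its singular value
decomposition shows that the pseudo-inverse of $\bR$ is
$\mU^T(\mU\mU^T)^{-2}\mU$. Scaling this to have unit diagonal gives the sample
partial correlation matrix $\bP$, which is therefore the Gram matrix of
\[
Y_i=(\mU\mU^T)^{-1}U_i\big/\|(\mU\mU^T)^{-1}U_i\|.
\]
We write $N_{\delta,\rho}(\bR)$ and $N_{\delta,\rho}(\bP)$ for the hub counts
of the scores $U_i$ and $Y_i$.

\section{Overview of results}\label{sec:overview}

Throughout, $S$ and $T$ denote sets of $\delta+1$ vertices. A \emph{center} of
$S$ is a vertex of $S$ that is joined to all the others. Let $K_S$ be the
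number of centers, and call $S$ \emph{active} if $K_S\ge1$. There is a hub if
and only if some set is active.

\subsection{Clustering of hubs}

An active set lies, up to signs, in a small and nearly flat cap. Its number of
centers has the following Euclidean model. Let $x_0=0$, let
$x_1,\dots,x_\delta$ be independent and uniform in the unit ball of
$\mathbb R^{n-2}$, and put
\begin{equation}\label{eq:phi}
K=|\{i:\|x_i-x_j\|\le1\text{ for all }j\}|,\qquad
\varphi_n(\delta)=\frac1{E[1/K]},
\end{equation}
where $0\le i,j\le\delta$. The Poisson rate in \cite{HR} is $\Lambda/2$ for
$\delta=1$ and $\Lambda$ for $\delta\ge2$. The correct rate is
$\Lambda/\varphi_n(\delta)$. For $\delta=1$ these agree, since $K=2$. For
$\delta\ge2$ they do not: $K=\delta+1$ whenever all $\|x_j\|\le1/2$, so
$\varphi_n(\delta)>1$.

\subsection{The cost of dependence}

Suppose that each score may depend strongly on $k$ others. Two sets can then
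be dependent as soon as one vertex of the first is linked to one vertex of the
second. This can happen for a fraction of pairs of order $k/p$. The factor
$(k/p)^{\delta+1}$ in \cite{HR} counts only pairs in which all $\delta+1$
vertices are linked.

\subsection{Plan of the proof}

For a function $\psi$ with $\psi(0)=0$, Lemma \ref{lem:local} evaluates
$\lambda_\psi=\sum_SE[\psi(K_S)]$, and Lemma \ref{lem:product} shows that
$E\prod_S(1-\psi(K_S))$ is close to $e^{-\lambda_\psi}$. A linear $\psi$ gives
the mean. The choice $\psi(h)=1\{h\ge1\}$ gives the probability of no hub, and
$\psi(h)=1-t^h$ gives the generating function.

\section{Main theorems}\label{sec:main}

Let $\bar f$ be the density of $(\pm Z_{i_0},\dots,\pm Z_{i_\delta})$ averaged
over all signs and all tuples of distinct indices. As in \cite{HR}, put
\begin{gather*}
J=\int_\Sph\bar f(z,\dots,z)\,\sigma(dz),\qquad
\xi=p\binom{p-1}{\delta}P_0^\delta,\\
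\Lambda=\xi J,\qquad \eta=p^{1/\delta}(p-1)P_0.
\end{gather*}
In \cite{HR} all joint densities are assumed bounded and differentiable, and
bounds on the densities and their gradients are absorbed into the error
constants. We need only the following two bounds, for some $M\ge1$.
\begin{itemize}
\item[(A1)] Any $2\delta+2$ or fewer scores have a joint density bounded by $M$.
\item[(A2)] $|\bar f(z_0,z_1,\dots,z_\delta)-\bar f(z_0,z_0,\dots,z_0)|
\le M\max_j\|z_j-z_0\|$.
\end{itemize}

Given $1\le k\le p$, assign to each vertex $i$ a nonrandom set $\cN_k(i)$ of at
most $k$ vertices. In \cite{HR} these are its nearest neighbors in the
population graph; here any choice is allowed. Let
$B(S)=S\cup\bigcup_{i\in S}\cN_k(i)$ and let $A(S)$ be its complement. With
$Z_S=(Z_i)_{i\in S}$, the dependency coefficient of \cite{HR} is
\[
\|\Delta\|_1=\binom p{\delta+1}^{-1}\sum_S\Delta(S),\qquad
\Delta(S)=\left\|\frac{f_{Z_S|Z_{A(S)}}}{f_{Z_S}}-1\right\|_\infty .
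\]

\begin{proposition}\label{prop:main}
Assume (A1) and (A2). There is a constant $C=C(n,\delta,M)$ such that
\begin{equation}\label{eq:mean}
|E[N_{\delta,\rho}]-\Lambda|\le
C\eta^\delta\left(\eta p^{-1/\delta}+(1-\rho)^{1/2}\right).
\end{equation}
If $(p-1)P_0\le1$, then for every $1\le k\le p$,
\begin{equation}\label{eq:fwer}
\left|P(N_{\delta,\rho}>0)-\left(1-e^{-\Lambda/\varphi_n(\delta)}\right)\right|
\le C\eta^\delta\left(\eta^\delta\frac kp+\|\Delta\|_1+p^{-1/\delta}
+(1-\rho)^{1/2}\right).
\end{equation}
\end{proposition}

Inequality \eqref{eq:mean} is the first part of \cite[Prop.~1]{HR} unchanged.
Inequality \eqref{eq:fwer} is the second part, with the rate corrected and
with $\eta^\delta k/p$ in place of the terms containing powers of $k/p$. We do
not require $\eta$ to be bounded.

\begin{proposition}\label{prop:limit}
Assume (A1) and (A2) with $M$ independent of $p$. Let $p\to\infty$ and
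$\rho=\rho_p$, with $J\to J_\infty$ and
\begin{equation}\label{eq:scale}
p^{1/\delta}(p-1)(1-\rho_p^2)^{(n-2)/2}\to e_{n,\delta}\in(0,\infty).
\end{equation}
Put $\kappa=(e_{n,\delta}a_n/(n-2))^\delta/\delta!$. Then
$E[N_{\delta,\rho}]\to\kappa J_\infty$. If also $k=o(p)$ and
$\|\Delta\|_1\to0$, then $N_{\delta,\rho}$ converges in distribution to
$\sum_{\ell=1}^{\delta+1}\ell\zeta_\ell$, where the $\zeta_\ell$ are
independent Poisson variables with means $\kappa J_\infty P(K=\ell)/\ell$. In
particular,
\[
P(N_{\delta,\rho}>0)\to1-\exp(-\kappa J_\infty/\varphi_n(\delta)).
\]
\end{proposition}

For sparse Gaussian models the limit does not involve the covariance, and it
is the same for both kinds of screening.

\begin{corollary}\label{cor:gauss}
Let the rows of $\mX$ be independent $N(\mu,\Sigma)$ vectors, where $\Sigma$ is
nonsingular and has at most $k$ nonzero off-diagonal entries in each row,
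$1\le k=o(p)$. Suppose that the principal submatrices of order $2\delta+2$ of
the population correlation matrix have eigenvalues bounded away from zero,
uniformly in $p$. Under \eqref{eq:scale},
\[
P(N_{\delta,\rho}(\bR)>0)=1-e^{-\xi/\varphi_n(\delta)}
+O\left(k/p+p^{-1/\delta}+(1-\rho)^{1/2}\right)
\]
and $P(N_{\delta,\rho}(\bP)\ne N_{\delta,\rho}(\bR))\to0$. Both counts have the
limit law of Prop.~\ref{prop:limit} with $J_\infty=1$.
\end{corollary}

The partial correlation limits in \cite{HR,WRH} assume that all but $o(p)$ of
the variables are mutually uncorrelated. The corollary does not, so it applies
for instance to well-conditioned banded matrices. On the other hand,
\cite{WRH} lets the eigenvalue bound deteriorate with $p$ and gives total
variation estimates, which we do not pursue. Nor do we claim the faster rates
of \cite[Cor.~1]{HR}.

The last proposition shows that the order $k/p$ in \eqref{eq:fwer} is optimal.

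\begin{proposition}\label{prop:sharp}
Let $n>2$ and $\delta\ge1$, and let $\rho_p$ satisfy \eqref{eq:scale}. There are
$c>0$ and, along a sequence $p\to\infty$, scores satisfying (A1) and (A2) with
a fixed $M$, for which $k=o(p)$, $\|\Delta\|_1=0$,
$p^{-1/\delta}+(1-\rho)^{1/2}\le(k/p)^2$, and
\[
\left|P(N_{\delta,\rho}>0)-\left(1-e^{-\Lambda/\varphi_n(\delta)}\right)\right|
\ge c\,k/p.
\]
\end{proposition}

For these scores every error term printed in \cite[Prop.~1]{HR} is
$O((k/p)^2)$. The printed probability bound thus fails even after the rate is
corrected, and even for $\delta=1$.

\section{Examples}\label{sec:examples}

\subsection{Independent uniform scores}

Here $J=1$, and $\|\Delta\|_1=0$ with $k=1$. By Prop.~\ref{prop:limit} the
probability of a hub tends to $1-e^{-\kappa/\varphi_n(\delta)}$. For
$\delta\ge2$ this is strictly less than the value $1-e^{-\kappa}$ in \cite{HR},
so the p-values proposed there are asymptotically conservative in this model.
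For example, let $n=3$ and $\delta=2$. Two uniform points of $[-1,1]$ are
within distance one with probability $3/4$. Hence
$E[1/K]=\frac34\cdot\frac13+\frac14=\frac12$, and the true rate is half the
printed one.

\subsection{Blocks with a hidden switch}\label{sec:blocks}

Fix a smooth, even, nonzero function $h$ on $\Sph$ with $|h|\le1/2$ and
$\int h\,d\sigma=0$. Divide $p=Lk$ vertices into $L$ blocks of size $k$, and
let $b_1,\dots,b_L$ be independent and uniform on $\{0,1\}$. Given these, let
the scores be independent, with density $1+b_lh$ in block $l$. Let $\cN_k(i)$
be the rest of the block of $i$. The blocks are independent, so
$\|\Delta\|_1=0$. The conditional Poisson rate has variance of order
$1/L=k/p$, and this produces the error in Prop.~\ref{prop:sharp}.

The example also arises from a data matrix whose population graph has these
neighborhoods. Take $X_i=\bH Z_i+\gamma_i\mathbf 1$, where $\gamma$ is a
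Gaussian vector independent of the scores, positively equicorrelated within
blocks and independent between them. Then $U_i=Z_i$, and each row of $\mX$ has
covariance $\Cov(\gamma)$ plus a diagonal matrix. The rows are identically
distributed if $h$ is obtained by centering and scaling
$\sum_{a=1}^n(\bH z)_a^6$.

\section{Conclusions}

The hub screening theorem holds for general weakly dependent scores once its
rate is divided by the mean cluster size $\varphi_n(\delta)$ and its
dependence on the neighborhood size is taken to be $k/p$. Neither change can
be avoided. When the count is organized by sets of $\delta+1$ vertices, the
theorem reduces to a local integral and a telescoping product.

\section{Appendix}

Section \ref{sec:notation} records two elementary bounds, and
Sec.~\ref{sec:proofs} contains the proofs.

\subsection{Notation, Preliminaries and Definitions}\label{sec:notation}

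We abbreviate $N_{\delta,\rho}$ to $N$. In the lemmas and in the proof of
Prop.~\ref{prop:main}, the letter $C$ and the constants in $O(\cdot)$ depend
only on $n$, $\delta$ and $M$. By the definition of $\eta$,
\begin{equation}\label{eq:eta}
(p-1)P_0=\eta p^{-1/\delta},\qquad
\xi\le p^{\delta+1}P_0^\delta\le2^\delta\eta^\delta .
\end{equation}

\emph{Forests.} For independent uniform scores, a given forest with $m$ edges
is contained in $\cG_\rho$ with probability $P_0^m$, as one sees by removing
leaves one at a time. So by (A1), for any such forest on at most $2\delta+2$
vertices,
\begin{equation}\label{eq:forest}
P(\text{the forest is contained in }\cG_\rho)\le MP_0^m .
\end{equation}

\emph{Decoupling.} Let $E'$ denote expectation when $Z_S$ and $Z_{A(S)}$ keep
their laws but are made independent. By the definition of $\Delta(S)$, every
bounded function $F\ge0$ of $(Z_S,Z_{A(S)})$ satisfies
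\begin{equation}\label{eq:dec}
|E[F]-E'[F]|\le\Delta(S)\,E'[F].
\end{equation}
We may assume that $\Delta(S)$ is finite whenever we use this.

\emph{Weights.} For $\psi:\{0,\dots,\delta+1\}\to[0,1]$ with $\psi(0)=0$, put
\[
W_S=\psi(K_S),\qquad q_S=E[W_S],\qquad \lambda_\psi=\sum_Sq_S .
\]
An active set contains one of $\delta+1$ spanning stars. Thus
\eqref{eq:forest} gives $q_S\le CP_0^\delta$ and $\lambda_\psi\le C\eta^\delta$.

\subsection{Proofs of theorems}\label{sec:proofs}

\begin{lemma}\label{lem:local}
$\bigl|\lambda_\psi-\Lambda\,E[\psi(K)/K]\bigr|\le C\eta^\delta(1-\rho)^{1/2}$.
\end{lemma}

\begin{proof}
Share the weight of each active set equally among its centers. That is, let
$g(z_0,\dots,z_\delta)=\psi(\ell)/\ell$ if these points have $\ell$ centers and
$z_0$ is one of them, and let $g=0$ if $z_0$ is not a center. The function $g$
is symmetric in $z_1,\dots,z_\delta$, and both $g$ and $\bar f$ are even in
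each argument. Therefore
\[
\lambda_\psi=p\binom{p-1}\delta\int g\bar f\,d\sigma^{\delta+1}
=\xi\,E[g(V)\bar f(V)],
\]
where $V_0$ is uniform on $\Sph$ and, given $V_0$, the points
$V_1,\dots,V_\delta$ are independent and uniform on the cap
$\{z:z^TV_0\ge\rho\}$. On this cap $\|z-V_0\|^2\le2(1-\rho)$, so by (A2) we may
replace $\bar f(V)$ by $\bar f(V_0,\dots,V_0)$ with error $O((1-\rho)^{1/2})$.
By rotation invariance $g(V)$ is independent of $V_0$. Hence
\[
\lambda_\psi=\Lambda\,E[g(V)]+O\bigl(\eta^\delta(1-\rho)^{1/2}\bigr).
\]

Put $s^2=1-\rho^2\le2(1-\rho)$. Since $\Lambda\le C\eta^\delta$, it remains to
show that $E[g(V)]=E[\psi(K)/K]+O(s^2)$. We may assume $s\le1/2$. Take $V_0$ to
be the north pole and write
\[
V_j=\bigl(sx_j,\,(1-s^2\|x_j\|^2)^{1/2}\bigr),\qquad 1\le j\le\delta .
\]
The $x_j$ are independent, with density on the unit ball proportional to
$(1-s^2\|x\|^2)^{-1/2}=1+O(s^2)$. At a cost of $O(s^2)$ we may take them to be
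uniform. Now $V_i^TV_j\ge1-2s^2>0$, and expanding the square roots gives
\[
V_i^TV_j-\rho=\tfrac12s^2\bigl(1-\|x_i-x_j\|^2\bigr)+O(s^4).
\]
Thus $g(V)=\psi(K)/K$ unless $\bigl|1-\|x_i-x_j\|^2\bigr|\le Cs^2$ for some
$1\le i<j\le\delta$. Given $x_i$, this confines $x_j$ to a shell of volume
$O(s^2)$.
\end{proof}

\begin{lemma}\label{lem:product}
If $(p-1)P_0\le1$, then
\[
\Bigl|E\prod_S(1-W_S)-e^{-\lambda_\psi}\Bigr|
\le C\eta^\delta\Bigl(\eta^\delta\frac kp+\|\Delta\|_1+p^{-1/\delta}\Bigr).
\]
\end{lemma}

\begin{proof}
Order the sets in any way, and put $\Pi_S=\prod_{T<S}(1-W_T)$ and
$w_S=\prod_{T>S}(1-q_T)$. Exchanging $q_S$ for $W_S$ one set at a time gives
\begin{equation}\label{eq:tele}
E\prod_S(1-W_S)-\prod_S(1-q_S)=-\sum_Sw_S\Cov(W_S,\Pi_S).
\end{equation}

Fix $S$. Let $F$ be the product of those factors of $\Pi_S$ for which
$T\subset A(S)$, and let $D=F-\Pi_S$. By \eqref{eq:dec},
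$|\Cov(W_S,F)|\le\Delta(S)q_S$, so
\[
|\Cov(W_S,\Pi_S)|\le\Delta(S)q_S+q_SE[D]+E[W_SD].
\]
Here $0\le D\le1$, and $D=0$ unless some active $T\ne S$ meets $B(S)$. At most
$Ckp^\delta$ sets meet $B(S)$, so $E[D]\le Ckp^\delta P_0^\delta$.

If $W_SD>0$, then $S$ and such a set $T$ are both active. An active set is
connected, so either $T$ is disjoint from $S$ or an edge joins $S$ to a vertex
outside $S$. This leaves three cases.
\begin{itemize}
\item[1)] $T$ is disjoint from $S$. Applying \eqref{eq:forest} to two disjoint
stars, this contributes at most $Ckp^\delta P_0^{2\delta}$ to $E[W_SD]$.
\item[2)] An edge joins $S$ to $B(S)\setminus S$. Applying \eqref{eq:forest}
to a star with one more edge attached, this contributes at most
$CkP_0^{\delta+1}$.
\item[3)] An edge joins $S$ to $A(S)$. Under $E'$, given $Z_S$, each vertex of
$A(S)$ is joined to $S$ with probability at most $(\delta+1)MP_0$. By
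\eqref{eq:dec} this contributes at most $C(1+\Delta(S))\,q_S\,(p-1)P_0$.
\end{itemize}
Since $(p-1)P_0\le1$, we have shown that
\[
|\Cov(W_S,\Pi_S)|\le
CP_0^\delta\bigl(\Delta(S)+kp^\delta P_0^\delta+kP_0\bigr)+Cq_S(p-1)P_0 .
\]
Insert this in \eqref{eq:tele}, using $w_S\le1$ for the first term and
$\sum_Sw_Sq_S=1-\prod_S(1-q_S)\le\min\{1,\lambda_\psi\}$ for the second. By
\eqref{eq:eta}, the absolute value of \eqref{eq:tele} is at most
\[
C\eta^\delta\Bigl(\|\Delta\|_1+\eta^\delta\frac kp
+\frac kp\,\eta p^{-1/\delta}\Bigr)
+C\min\{1,\eta^\delta\}\,\eta p^{-1/\delta}.
\]
This has the required form, because $\eta\le1+\eta^\delta$ and
$\min\{1,\eta^\delta\}\,\eta\le\eta^\delta$. Finally,
$|\prod_S(1-q_S)-e^{-\lambda_\psi}|\le\sum_Sq_S^2\le C\eta^{2\delta}/p$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:main}]
Let $\tilde N=\sum_SK_S=\sum_i\binom{d_i}\delta$. Every integer $d\ge0$ satisfies
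\[
0\le\binom d\delta-1\{d\ge\delta\}\le(d-\delta)\binom d\delta
=(\delta+1)\binom d{\delta+1}.
\]
Applying \eqref{eq:forest} to stars with $\delta+1$ edges, we get
\begin{equation}\label{eq:stars}
0\le E[\tilde N-N]\le Cp\,((p-1)P_0)^{\delta+1}=C\eta^{\delta+1}p^{-1/\delta}.
\end{equation}
Lemma \ref{lem:local} with $\psi(h)=h/(\delta+1)$ gives
$|E[\tilde N]-\Lambda|\le C\eta^\delta(1-\rho)^{1/2}$, and \eqref{eq:mean}
follows.

For $\psi(h)=1\{h\ge1\}$ we have $E\prod_S(1-W_S)=P(N=0)$ and
$E[\psi(K)/K]=1/\varphi_n(\delta)$. Since $e^{-x}$ is $1$-Lipschitz on
$[0,\infty)$, the two lemmas give \eqref{eq:fwer}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:limit}]
By \eqref{eq:P0}, $P_0\sim a_n(1-\rho^2)^{(n-2)/2}/(n-2)$ as $\rho\to1$. Hence
$\eta$ is bounded, $(p-1)P_0\to0$ and $\xi\to\kappa$. The limit of the mean
follows from \eqref{eq:mean}. For $0<t<1$, the two lemmas with
$\psi(h)=1-t^h$ give
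\[
E[t^{\tilde N}]\to\exp\Bigl(-\kappa J_\infty\sum_{\ell=1}^{\delta+1}
\frac{P(K=\ell)}{\ell}\,(1-t^\ell)\Bigr).
\]
The right side is the generating function of $\sum_\ell\ell\zeta_\ell$, and
$P(N\ne\tilde N)\to0$ by \eqref{eq:stars}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:gauss}]
Rescaling variables does not change the scores, so assume that $\Sigma$ has
unit diagonal. The rows of $\bH^T\mX$ are independent $N(0,\Sigma)$ vectors. In
polar coordinates, the scores indexed by a set $I$ of size $m\le2\delta+2$ have
density
\[
c_{n,m}(\det\Sigma_I)^{-(n-1)/2}\int_{(0,\infty)^m}
\exp\Bigl(-\frac12\sum_{i,j\in I}(\Sigma_I^{-1})_{ij}\,t_it_j\,u_i^Tu_j\Bigr)
\prod_{i\in I}t_i^{n-2}\,dt_i .
\]
The double sum is at least $\sum_it_i^2/m$, and $\Sigma_I^{-1}$ is uniformly
bounded. These densities are therefore uniformly bounded and Lipschitz, which
gives (A1) and (A2). With $\cN_k(i)=\{j\ne i:\Sigma_{ij}\ne0\}$ we have
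$\|\Delta\|_1=0$. For all but a fraction $O(k/p)$ of the sets $S$ the matrix
$\Sigma_S$ is diagonal, so that the scores in $S$ are independent and uniform.
Thus $J=1+O(k/p)$, and Props.~\ref{prop:main} and \ref{prop:limit} give the
assertions about $\bR$.

As in \cite{HR,WRH}, we pass to $\bP$ by showing that $\mU\mU^T$ is nearly a
multiple of the identity. The matrix $\bB=\frac{n-1}p\sum_iU_iU_i^T$ has mean
$\mathbf I$. Its entries have variance $O(k/p)$, because $U_i$ and $U_j$ are
independent when $\Sigma_{ij}=0$. So its condition number $\chi$ tends to $1$
in probability.

Two scores are joined exactly when the sine of their angle is at most
$s=(1-\rho^2)^{1/2}$. The sine of the angle between two vectors is the area
they span divided by the product of their lengths. Applying $\bB^{-1}$
therefore multiplies it by a factor in $[\chi^{-2},\chi^2]$. Fix $\theta>1$,
and let $N^-\le N^+$ be the hub counts of the $U_i$ at the sine thresholds
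$s/\theta$ and $s\theta$. Since $Y_i$ is a multiple of $\bB^{-1}U_i$, both
$N(\bP)$ and $N(\bR)$ lie in $[N^-,N^+]$ when $\chi^2\le\theta$. By the limit
of the mean in Prop.~\ref{prop:limit},
\[
\limsup_{p\to\infty}P(N(\bP)\ne N(\bR))\le\lim_{p\to\infty}E[N^+-N^-]
=\kappa\bigl(\theta^{\delta(n-2)}-\theta^{-\delta(n-2)}\bigr).
\]
Let $\theta\downarrow1$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:sharp}]
Take the scores of Sec.~\ref{sec:blocks}. They satisfy (A1) and (A2) with $M$
depending only on $h$ and $\delta$, both unconditionally and given
$b=(b_1,\dots,b_L)$. Put
\[
\bar b=\frac1L\sum_lb_l,\qquad G(u)=\int(1+uh)^{\delta+1}\,d\sigma,\qquad
\Theta=\frac{\kappa\,G(\bar b)}{\varphi_n(\delta)}.
\]
First fix $L$ and let $k\to\infty$. Given $b$, the scores are independent and
$\bar f(z,\dots,z)=(1+\bar bh(z))^{\delta+1}+O(1/p)$. Proposition
\ref{prop:limit}, applied with empty neighborhoods, gives
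$P(N=0\mid b)\to e^{-\Theta}$. Since $J$ is linear in the density, the
unconditional $\Lambda/\varphi_n(\delta)$ tends to $E[\Theta]$. Hence
\[
P(N=0)-e^{-\Lambda/\varphi_n(\delta)}\to E[e^{-\Theta}]-e^{-E[\Theta]}
\ge\tfrac12e^{-2^{\delta+1}\kappa}\Var(\Theta),
\]
by Taylor's theorem and $0\le\Theta\le2^{\delta+1}\kappa$.

Now $G'(0)=0$ and $G''>0$ on $[0,1]$, so $G'(1/2)>0$. Also
$\Var(\bar b)=1/(4L)$ and $E[(\bar b-1/2)^4]=O(L^{-2})$. Expanding $G$ at $1/2$
gives $L\Var(G(\bar b))\to G'(1/2)^2/4$. The limit above is therefore at least
$2c/L$ for some $c>0$ and all large $L$. For each such $L$, choose $k$ so large
that the difference is at least $c/L$ and
$p^{-1/\delta}+(1-\rho)^{1/2}\le L^{-2}$. Since $k/p=1/L$, this proves the
proposition.
\end{proof}

\end{document}
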